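\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
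\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Fr}[1]{{}^{\varphi}\!{#1}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\LG}{L\mathrm{G}}
\newcommand{\Lp}{L^{+}\mathrm{G}}
\newcommand{\Lm}{L^{-}\mathrm{G}}
\newcommand{\Lone}{L_1^{+}\mathrm{G}}
\newcommand{\Lbd}{L\mathrm{G}^{\mathrm{bd}}}
\newcommand{\Ltau}{L\mathrm{G}^{\tau}}
\newcommand{\Grbd}{\mathrm{Gr}_1^{\mathrm{bd}}}
\newcommand{\Et}{\Phi\text{-}\mathrm{Mod}_K^{\textnormal{\'et},2}}
\newcommand{\Ymod}{\widetilde{Y}^{\mathrm{mod},\eta,\tau}}
\newcommand{\Zmod}{\widetilde{\mathcal{Z}}^{\mathrm{mod},\tau}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact local models for tame potentially Barsotti--Tate stacks}
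\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local model theorem of Le Hung--M\'ezard--Morra for two-dimensional potentially Barsotti--Tate representations of non-scalar tame type over an unramified extension $K/\Q_p$. A normal form for Frobenius matrices replaces their approximation argument. As a result the theorem holds for every $p\geq 5$, whatever the degree of $K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix an odd prime $p$, an unramified extension $K/\Q_p$ of degree $f$, and a tame inertial type $\tau=\chi\oplus\chi'$ for $K$ with $\chi\neq\chi'$. The potentially Barsotti--Tate lifts of type $\tau$ of a two-dimensional mod $p$ representation $\rhobar$ of $G_K$ are parametrized by a ring $R^{\eta,\tau}_{\rhobar}$, whose geometry enters modularity lifting theorems \cite{Kisin}. These rings are the versal rings of a $p$-adic formal algebraic stack $\cZ^\tau$ due to Caraiani--Emerton--Gee--Savitt \cite{CEGS}. They are easy to describe for generic $\tau$, but the computations of Caruso--David--M\'ezard \cite{CDM} indicated that they become intricate as $\tau$ degenerates.

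Le Hung--M\'ezard--Morra \cite{LMM} attached to a presentation of $\tau$ an explicit $p$-adic formal scheme $\Zmod$, defined by loop groups and without reference to Frobenius. Their main theorem \cite[Theorems 1.1.4 and 3.3.8]{LMM} says that $\cZ^\tau$ and $\Zmod$ are smooth locally isomorphic if $p>16f+7$, or if $K=\Q_p$ and $p>7$. It gives the same conclusion modulo $p$ if $p\geq7$ or $K=\Q_5$. We prove the following stronger statement by a direct argument.

\begin{thm}[Lemma \ref{lem:pres}, Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $p\geq5$, or that $p=3$ and $(\chi/\chi')^2\neq1$. Then $\tau$ has a good presentation in the sense of Definition \ref{def:good}. For any good presentation there is a $\GL_2^f$-torsor $\tld{\cZ}^\tau\to\cZ^\tau$, and there are Zariski open covers $\{\tld{\cZ}^\tau(\tz)\}_{\tz}$ of $\tld{\cZ}^\tau$ and $\{\Zmod(\tz)\}_{\tz}$ of $\Zmod$, such that
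\[
\tld{\cZ}^\tau(\tz)\cong\Zmod(\tz)\qquad\text{for all }\tz .
\]
In particular $\cZ^\tau$ and $\Zmod$ are smooth locally isomorphic, and so are their reductions modulo $p$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item For $p\geq7$, every presentation of $\tau$ that is small in the sense of \cite{LMM} is good, and the torsor, the model and the covers are those of \cite[\S3.3]{LMM}. So Theorem \ref{thm:intro} contains both \cite[Theorem 1.1.4]{LMM} and its chart-by-chart form \cite[Theorem 3.3.8]{LMM}.
\item The equations for the model obtained in \cite[\S4.3]{LMM} therefore describe $\cZ^\tau$ for all $p\geq7$ and all $f$. We do not revisit those equations, or the study of the singularities of the model in \cite[\S4.6]{LMM}.
\end{enumerate}
\end{rmk}

\subsection{Methods}
The stack $\cZ^\tau$ is the scheme theoretic image of a stack $Y^{\eta,\tau}$ of Breuil--Kisin modules in the stack of \'etale $\varphi$-modules. As observed in \cite{LMM}, this image can be computed in a quotient $\cB=[\Lbd/_\varphi\,\Lp]$ of a bounded part of the loop group by $\varphi$-conjugation. The model is a scheme theoretic image in a different quotient $\Grbd=\Lone\backslash\Lbd$, where the first congruence subgroup $\Lone$ acts by left translation.

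The proof in \cite{LMM} starts from the fact that the two actions of $\Lone$ have the same orbits modulo a certain power of $p$. Scheme theoretic images need not commute with reduction, so passing this congruence to the images takes case-by-case equations and a Koszul computation of coherent cohomology \cite[\S\S4.1--4.2]{LMM}. The congruence is then lifted by Elkik's theorem, using an auxiliary model and a bound on its Jacobian ideal \cite[\S\S4.3--4.5]{LMM}, with a computer calculation for $K=\Q_p$. The lifting is the source of the dependence on $f$.

None of these steps is needed. Although the two actions need not have the same orbits in mixed characteristic, they have \emph{the same slices}: each standard chart $\tld U(\tz)\subset\Lbd$ for left translation is also a chart for $\varphi$-conjugation (Proposition \ref{prop:slice}). The proof is an induction on the power of $p$. Each step is a linear equation in characteristic $p$, so the condition on $p$ does not worsen along the way. Over a fixed matrix $X\in\tld U(\tz)$, a Breuil--Kisin module of type $\tau$ is given by a tuple of flags. Flags are represented by constant matrices, on which the substitution $v\mapsto v^p$ has no effect. Hence over $\tld U(\tz)$ the stack $Y^{\eta,\tau}$ is \emph{equal} to its model, and the two images are equal as well.

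The stack $\cB$, the charts and the model are due to \cite{LMM}. So is Proposition \ref{prop:closed}, apart from a boundary case, and we reprove it with the same count of pole orders. The contraction argument goes back to Pappas--Rapoport \cite[\S2]{PR}; see \cite{Hjelle} for general groups. The closest precedent for Proposition \ref{prop:slice} is the theory of gauge bases of Le--Le Hung--Levin--Morra \cite[\S4]{LLHLM18}, \cite[\S5.2]{LLHLM23}, which gives integral slices for the Iwahori group when $\tau$ is generic. Our contribution is to see that its analogue for $\Lone$ needs no genericity and yields the local model theorem at once. The charts of \cite{LMM} have since been used in characteristic $p$ in \cite{KS,KLS}; we know of no other proof of the integral theorem.

We use no result of \cite{LMM}. Besides general algebraic geometry, the proof of Theorem \ref{thm:intro} quotes two facts, neither involving $\tau$. They are the openness of the big cell (\S\ref{sec:charts}) and the properness of moduli of lattices of bounded height (\S\ref{sec:frob}).

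\subsection{Notation}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ whose residue field $\F$ contains $\F_{p^{2f}}$. Throughout, $R$ is an $\cO$-algebra in which $p$ is nilpotent, so that $v+p$ is a unit of $R\ls v$. All functors and stacks are defined on such algebras, and quotients are taken in the fppf topology. Let $\varphi$ be the continuous $R$-algebra endomorphism of $R\ls v$ with $\varphi(v)=v^p$. A matrix of Laurent series is \emph{integral} if its entries are power series.

Put $\cJ=\Z/f\Z$. Let $B\subset\GL_2$ be the upper triangular Borel subgroup and $W=\{1,w_0\}$ the group of permutation matrices. For $\nu\in\Z^2$ put $v^\nu=\mathrm{diag}(v^{\nu_1},v^{\nu_2})$, and let $\tld W=\{wv^\nu: w\in W,\ \nu\in\Z^2\}$. Our loop groups include the product over $\cJ$:
\[
\LG(R)=\GL_2(R\ls v)^{\cJ},\qquad \Lp(R)=\GL_2(R\ps v)^{\cJ},\qquad \Lm(R)=\GL_2(R[v^{-1}])^{\cJ}.
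\]
Let $\Lone(R)=1+v\Mat_2(R\ps v)^{\cJ}$. Then $\Lp=\Lone\rtimes\GL_2^{\cJ}$, and $\cI=\Lone\rtimes B^{\cJ}$ is the Iwahori subgroup. For a tuple of matrices $N=(N_j)_{j\in\cJ}$ put $(\Fr N)_j=\varphi(N_{j-1})$. The $\varphi$-conjugation action is
\[
g*X=g\,X\,(\Fr g)^{-1},
\]
and $/_\varphi$ denotes a quotient by it. For constant $g\in\GL_2^{\cJ}$ it is the shifted conjugation $(g_jX_jg_{j-1}^{-1})_j$.

The \emph{scheme theoretic image} of a morphism $\mathcal Y\to\mathcal F$ is $\varinjlim_n\cZ_n$, where $\cZ_n$ is the smallest closed substack of $\mathcal F$ through which $\mathcal Y/p^n$ factors.

\section{Types and Breuil--Kisin modules}

\subsection{Presentations of tame types}
For $r\in\{1,2\}$ let $K'/K$ be unramified of degree $r$, and put $e=p^{rf}-1$. Let $L=K'(\pi)$ with $\pi^e=-p$, and let $\Delta'=\Gal(L/K')\subset\Delta=\Gal(L/K)$. Fix an embedding $\sigma_0:\cO_{K'}\to\cO$, and for $j\in\Z$ let $\sigma_j$ be its composite with the $(-j)$-th power of the arithmetic Frobenius. Each character $\theta_j(\delta)=\sigma_j(\delta(\pi)/\pi)$ generates the character group of $\Delta'$, and $\theta_{j-1}=\theta_j^p$. We also view $\theta_j$ as a character of the inertia group of $K$.

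Given $(s,\mu)\in W^{\cJ}\times(\Z^2)^{\cJ}$, take $r$ to be the order of $s_0\cdots s_{f-1}$. The system
\begin{equation}\label{eq:a}
p\,a_{j-1}=s_j(a_j)+e\mu_j\qquad(j\in\cJ)
\end{equation}
has the unique solution $a_j=\sum_{i=1}^{rf}p^{rf-i}s_{j+1}\cdots s_{j+i-1}(\mu_{j+i})\in\Z^2$. By \eqref{eq:a}, the type
\[
\tau(s,\mu)=\theta_j^{a_{j,1}}\oplus\theta_j^{a_{j,2}}
\]
does not depend on $j\in\Z$; taking $j=-1$ gives the formula of \cite[\S2.1]{LMM}. We call $(s,\mu)$ a \emph{presentation} of this type. Put $k_j=\mu_{j,1}-\mu_{j,2}$ and $d_j=(a_{j,1}-a_{j,2})/e$, so that
\begin{equation}\label{eq:d}
p\,d_{j-1}=k_j+\sgn(s_j)\,d_j .
\end{equation}
If $\tau(s,\mu)$ is non-scalar, then the $k_j$ are not all zero.

\begin{defn}\label{def:good}
A presentation $(s,\mu)$ of a non-scalar type is \emph{good} if
\begin{enumerate}
\item $0\leq k_j\leq p-2$ for all $j$, and $s_j=1$ whenever $k_j=0$;
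\item $(s_j,k_j)\neq(1,p-2)$ for at least one $j$.
\end{enumerate}
\end{defn}

The small presentations of \cite{LMM} are those satisfying (1) with $(p+1)/2$ in place of $p-2$. They are good for $p\geq7$, because then $(p+1)/2\leq p-3$.

\begin{lemma}\label{lem:pres}
\begin{enumerate}
\item For a good presentation we have $0<d_j<1$ for all $j$.
\item If $p\geq5$, or if $p=3$ and $(\chi/\chi')^2\neq1$, then $\tau$ has a good presentation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:d}, $\max_j|d_j|\leq(p-2)/(p-1)<1$. So $d_{j-1}>0$ if $k_j\geq1$, while $d_{j-1}=d_j/p$ if $k_j=0$. Now use descending induction, starting from an index with $k_j\geq1$.

(2) Since $\tau$ extends to the Weil group, raising to the power $p^f$ permutes $\{\chi,\chi'\}$. Let $r$ be the order of this permutation. Then $\chi$ and $\chi'$ factor through $\Delta'$. For $0\leq j<f$ choose $a_j\in\Z^2$ with $\tau\cong\theta_j^{a_{j,1}}\oplus\theta_j^{a_{j,2}}$ and $0<d_j\leq\frac12$; this is possible after exchanging the two characters if necessary. Extend $a_j$ with period $f$. The isomorphism persists for all $j\in\Z$, as $\theta_{j-f}=\theta_j^{p^f}$.

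Comparing $j-1$ with $j$ gives $s_j$ and $\mu_j$ satisfying \eqref{eq:a}. We get $p^fa_{-1}\equiv s_0\cdots s_{f-1}(a_{-1})\bmod e$, so $s_0\cdots s_{f-1}$ has order $r$, and $(s,\mu)$ is a presentation of $\tau$. By \eqref{eq:d},
\[
0\leq k_j\leq\tfrac{p-1}{2}\ \text{ if }s_j=1,\qquad 1\leq k_j\leq\tfrac{p+1}{2}\ \text{ if }s_j=w_0 .
\]
Thus the presentation is good if $p\geq5$. If $p=3$ and $(\chi/\chi')^2\neq1$, then all $d_j<\frac12$, so all $k_j\leq1$. Moreover the $(s_j,k_j)$ cannot all be $(1,1)$, since that would force $d_j=\frac12$.
\end{proof}

From now on we fix a good presentation of $\tau$. Subtracting $(m_j,m_j)$ from $\mu_j$ twists $\tau$ by a character and multiplies each Frobenius matrix $X_j$ below by the scalar $v^{-m_j}$. This changes none of our spaces up to isomorphism, so we assume $\mu_j=(k_j,0)$.

\subsection{Breuil--Kisin modules as matrices}
Let $\Et$ be the stack of rank two projective \'etale $\varphi$-modules over $(\cO_K\otimes_{\Z_p}R)\ls v=\prod_{\cJ}R\ls v$. A tuple $X\in\LG(R)$ defines a free object $\cM_X$, with Frobenius $(m_j)_j\mapsto(X_j\varphi(m_{j-1}))_j$. The isomorphisms $\cM_{X'}\to\cM_X$ are the $g\in\LG(R)$ with $g*X'=X$.

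Let $\fS=(\cO_{K'}\otimes_{\Z_p}R)\ps u=\prod_{j\in\Z/rf\Z}R\ps u$, where the $j$-th factor corresponds to $\sigma_j$, and put $v=u^e$. The Frobenius $\varphi$ maps the $(j-1)$-th factor to the $j$-th by $u\mapsto u^p$. An element $\delta\in\Delta'$ acts on the $j$-th factor by $u\mapsto\theta_j(\delta)u$, and the generator of $\Gal(L/K(\pi))$ shifts the factors by $f$. This defines an action of $\Delta$ on $\fS$, with invariants $\prod_{\cJ}R\ps v$.

An object of $Y^{\eta,\tau}(R)$ is a rank two projective $\fS$-module $\fM=\prod_j\fM^{(j)}$ with a $\varphi$-semilinear endomorphism $\phi$ and a commuting semilinear action of $\Delta$. It is required to satisfy the following conditions, Zariski locally on $R$ and for all $j$:
\begin{itemize}
\item $\fM^{(j)}/u\cong\tau^\vee\otimes_{\cO}R$ as representations of $\Delta'$;
\item the determinant of $\varphi^*\fM^{(j-1)}\to\fM^{(j)}$ is a unit times $v+p$.
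\end{itemize}
The second condition implies that $\fM$ has height at most one. By definition, $\cZ^\tau$ is the scheme theoretic image of
\[
\varepsilon_\tau:Y^{\eta,\tau}\to\Et,\qquad\fM\mapsto\fM[1/u]^\Delta
\]
(see \cite[\S5.1]{CEGS} and \cite[\S2.2]{LMM}).

Let $\cA(R)$ be the set of $A\in\Mat_2(R\ps v)$ that are upper triangular modulo $v$ and satisfy $\det A\in(v+p)R\ps v^\times$. Put $\Ltau=\prod_j\cA\,s_jv^{\mu_j}$, which is stable under left translation by $\cI$. Explicitly, $X\in\Ltau(R)$ if and only if each $X_j$ is integral, $\det X_j\in v^{k_j}(v+p)R\ps v^\times$, and
\begin{equation}\label{eq:shape}
X_j=\begin{pmatrix}v^{k_j}*&*\\ v^{k_j+1}*&*\end{pmatrix}\text{ if }s_j=1,\qquad
X_j=\begin{pmatrix}v^{k_j}*&*\\ v^{k_j}*&v*\end{pmatrix}\text{ if }s_j=w_0,
\end{equation}
where each $*$ stands for a power series. The next lemma is the usual dictionary (compare \cite{CL}, \cite[\S5]{LLHLM23} and \cite[\S3.2]{LMM}). We include the proof because $\tau$ is not assumed generic.

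\begin{lemma}\label{lem:dict}
The functor $\Ltau$ is stable under $\varphi$-conjugation by $\cI$. There is an isomorphism $Y^{\eta,\tau}\cong[\Ltau/_\varphi\,\cI]$ under which $\varepsilon_\tau$ becomes $X\mapsto\cM_X$.
\end{lemma}

\begin{proof}
Let $\Delta$ act coordinatewise on $\fS[1/u]^2$. The lattice $\Lambda=\prod_{j\in\Z/rf\Z}u^{-a_j}R\ps u^2$ is $\Delta$-stable, and $\Lambda^{(j)}/u\cong\tau^\vee\otimes R$.

Any $\fM\in Y^{\eta,\tau}(R)$ is Zariski locally isomorphic to $\Lambda$ as a module with $\Delta$-action. Indeed $|\Delta'|$ is prime to $p$, so for $0\leq j<f$ a basis of eigenvectors of $\fM^{(j)}/u$ lifts to a basis of eigenvectors of $\fM^{(j)}$. If $r=2$, transport these bases to the $\fM^{(j+f)}$ by $\Gal(L/K(\pi))$. It remains to find the automorphisms of $\Lambda$ and the possible $\phi$ on it.

Equivariant endomorphisms of $\Lambda[1/u]$, linear or $\varphi$-semilinear, are given by tuples in $\Mat_2(R\ls v)^{\cJ}$. Let $A\in\Mat_2(R\ls v)$. Passing from $A$ to $u^{a_j}Au^{-a_j}$ multiplies the upper right entry by $u^{ed_j}$ and the lower left entry by $u^{-ed_j}$. Since $0<d_j<1$, the result is integral if and only if $A$ is integral and upper triangular modulo $v$. Hence the automorphism group of $\Lambda$ is $\cI(R)$.

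Finally, consider the semilinear map given by $X$, and write $X_j=A_js_jv^{\mu_j}$. By \eqref{eq:a}, its matrices in the natural basis of $\Lambda$ are
\[
u^{a_j}X_ju^{-pa_{j-1}}=(u^{a_j}A_ju^{-a_j})\,s_j .
\]
Such a matrix is integral with determinant in $(v+p)R\ps u^\times$ exactly when $A_j\in\cA(R)$.
\end{proof}

\section{Models}

\subsection{Bounded loops and their charts}\label{sec:charts}
Let $\Lbd(R)$ be the set of $X\in\Mat_2(R\ps v)^{\cJ}$ such that
\begin{equation}\label{eq:bd}
\det X_j\in v^{k_j}(v+p)R\ps v^\times\qquad\text{for all }j .
\end{equation}
In the \emph{boundary case}, where $k_j=p-2$ for every $j$, we require in addition that
\begin{equation}\label{eq:nil}
\big(X_{f-1}(0)\cdots X_1(0)X_0(0)\big)^2=0 .
\end{equation}
The boundary case does not arise for small presentations when $p\geq7$, and can be ignored on a first reading. Condition \eqref{eq:nil} is modeled on the nilpotence condition used at the end of the Fontaine--Laffaille range \cite{FL}.

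The functor $\Lbd$ is stable under $\varphi$-conjugation by $\Lp$ and under left translation by $\Lone$. It contains $\Ltau$. Indeed, for $X\in\Ltau(R)$ the matrices $X_j(0)$ are upper triangular by \eqref{eq:shape}, strictly so if $s_j=w_0$, and in the boundary case some $s_j$ equals $w_0$.

For $\tz=(z_jv^{\nu_j})_j\in\tld W^{\cJ}$ put
\[
\tld U(\tz)=\Lm\,\tz\cap\Lbd,\qquad\Omega(\tz)=\Lone\cdot\tld U(\tz)\subset\Lbd .
\]
Taking determinants shows that $\tld U(\tz)$ is empty unless $\nu_{j,1}+\nu_{j,2}=k_j+1$ for all $j$. In that case it consists of the $X\in\Lbd(R)$ such that the $i$-th column of $X_j$ is polynomial of degree at most $\nu_{j,i}$ and $\det X_j\in R^\times v^{k_j}(v+p)$. So it is an affine $p$-adic formal scheme of finite type.

The big cell theorem states that multiplication $\Lone\times\Lm\to\LG$ is an open immersion. See \cite[Lemma 2]{Faltings} and \cite[Lemma 3.6]{HLR}; our form follows from theirs by inverting and moving the constant term to the other factor. It follows that $\Omega(\tz)$ is open in $\Lbd$ and that
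\begin{equation}\label{eq:cell}
\Lone\times\tld U(\tz)\xrightarrow{\ \sim\ }\Omega(\tz),\qquad(g,X)\mapsto gX .
\end{equation}
These opens cover $\Lbd$. To see this, let $\kappa$ be a field and $X\in\Lbd(\kappa)$. Row operations over $\kappa\ps v$ bring $X_j$ to a matrix $\left(\begin{smallmatrix}v^m&b\\0&v^n\end{smallmatrix}\right)$ with $b$ a polynomial of degree less than $n$, and this matrix lies in $\GL_2(\kappa[v^{-1}])v^{(m,n)}$. Therefore
\[
\Grbd=\Lone\backslash\Lbd
\]
is a $p$-adic formal scheme, with the $\tld U(\tz)$ as an open cover.

\subsection{Frobenius conjugation}\label{sec:frob}
The following lemma is the only estimate we need.

\begin{lemma}\label{lem:linear}
Let $X,X'\in\Lbd(R)$, let $\fa\subset R$ be an ideal with $p\fa=0$, and put $M=\Mat_2(\fa\ps v)^{\cJ}$.
\begin{enumerate}
\item The operator $\Theta(N)=X\,\Fr N\,X'^{-1}$ preserves $vM$, and $1-\Theta$ is bijective on $vM$.
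\item If $N\in M[1/v]$ and $NX'-X\,\Fr N\in M$, then $N\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Matrices over $R\ls v$ act on $M[1/v]$ through their reductions modulo $p$. Let $V$ and $V'$ be the reductions of $v^{p-1}X^{-1}$ and $v^{p-1}X'^{-1}$. By \eqref{eq:bd}, $V_j$ is $v^{p-2-k_j}$ times the adjugate of $X_j$, up to a unit of $(R/p)\ps v$. Hence $V$ is integral, and
\begin{equation}\label{eq:V}
V_{j+1}(0)V_{j+2}(0)\cdots V_{j+3f}(0)=0\qquad\text{for all }j .
\end{equation}
Indeed, outside the boundary case one of the factors is zero. In the boundary case the product is a multiple of the adjugate of $X_{j+3f}(0)\cdots X_{j+1}(0)$, which vanishes by \eqref{eq:nil}. The same holds for $V'$.

(1) We have $\Theta(N)=X\,(v^{1-p}\,\Fr N)\,V'$, so $\Theta(v^mM)\subset v^{pm-p+1}M$. Thus $\Theta$ preserves $vM$, and maps $v^mM$ into $v^{m+1}M$ for $m\geq2$. On $vM/v^2M$ it acts by $(n_j)_j\mapsto(X_j(0)n_{j-1}V'_j(0))_j$, which is nilpotent by \eqref{eq:V}. So $\sum_{i\geq0}\Theta^i$ converges on $vM$ and inverts $1-\Theta$.

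(2) Multiplying the hypothesis by $V$ gives $v^{p-1}\,\Fr N\equiv VNX'\bmod M$. Suppose that $N$ has a pole, and let $m\geq1$ be the largest order of a pole among its entries. Then $pm-p+1\leq m$, so $m=1$. The residues $n_j$ of the $N_j$ then satisfy $n_{j-1}=V_j(0)n_jX'_j(0)$. They vanish by \eqref{eq:V}, a contradiction.
\end{proof}

Put
\[
\cB=[\Lbd/_\varphi\,\Lp],\qquad\tld\cB=[\Lbd/_\varphi\,\Lone],
\]
so that $\tld\cB\to\cB$ is a $\GL_2^{\cJ}$-torsor. The first part of the lemma gives charts for $\tld\cB$. This is the key step.

\begin{prop}\label{prop:slice}
The open $\Omega(\tz)$ is stable under $\varphi$-conjugation by $\Lone$, and
\[
\Lone\times\tld U(\tz)\to\Omega(\tz),\qquad(g,X)\mapsto g*X
\]
is an isomorphism. Consequently $\tld\cB$ is a $p$-adic formal scheme, covered by the opens $[\Omega(\tz)/_\varphi\,\Lone]\cong\tld U(\tz)$.
\end{prop}

\begin{proof}
Since $\Omega(\tz)$ is open in $\Lbd$, stability can be checked when $pR=0$. For $g\in\Lone(R)$ we have $g*X=g\cdot\big(X\,\Fr{(g^{-1})}\,X^{-1}\big)\cdot X$. The middle factor lies in $\Lone(R)$ by Lemma \ref{lem:linear}(1) with $\fa=R$, and stability follows.

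Now let $p^nR=0$ and $X\in\Omega(\tz)(R)$. We show by induction on $n$ that there is a unique $g\in\Lone(R)$ with $g^{-1}*X\in\tld U(\tz)(R)$. For $n=0$ the ring is zero. For $n\geq1$ put $\fa=p^{n-1}R$, and let $M$ be as in Lemma \ref{lem:linear}.

By induction there is a unique solution over $R/\fa$. Lift it to $\Lone(R)$ and replace $X$ by the corresponding $\varphi$-conjugate. Then $X\bmod\fa$ lies in $\tld U(\tz)$, and any solution over $R$ has the form $g=1+N$ with $N\in vM$. By \eqref{eq:cell}, applied over $R$ and over $R/\fa$, we can write
\[
X=(1+D)X'\qquad\text{with }X'\in\tld U(\tz)(R),\ D\in vM .
\]
With $\Theta(N)=X\,\Fr N\,X'^{-1}\in vM$, we obtain
\[
g^{-1}*X=(1+N)^{-1}X(1+\Fr N)=(1+N)^{-1}\big(1+D+\Theta(N)\big)\cdot X' .
\]
The factor in front of $X'$ lies in $\Lone(R)$. By \eqref{eq:cell} again, $g^{-1}*X$ lies in $\tld U(\tz)(R)$ if and only if this factor is $1$, that is, $(1-\Theta)N=D$. This equation has a unique solution by Lemma \ref{lem:linear}(1).
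\end{proof}

The second part of the lemma embeds $\cB$ in $\Et$. For this we recall a general theorem. Let $F\in\cO_K[v]$ be congruent modulo $p$ to a positive power of $v$. Let $\cC_F$ be the stack of rank two projective $\varphi$-modules over $(\cO_K\otimes_{\Z_p}R)\ps v$ whose linearized Frobenius is injective with cokernel killed by $F$. Then the morphism $\cC_F\to\Et$ that inverts $v$ is representable by algebraic spaces and proper \cite[Theorem 5.4.11(1)]{EG}. This extends a result of \cite{PR}.

\begin{prop}\label{prop:closed}
The morphism $\iota:\cB\to\Et$, $X\mapsto\cM_X$, is a closed immersion.
\end{prop}

\begin{proof}
Take $F=v^{p-2}(v+p)$. An object of $\cC_F(R)$ is free Zariski locally on $R$, and $\cB$ is the substack of $\cC_F$ on which the Frobenius matrices lie in $\Lbd$. This substack is closed: \eqref{eq:nil} is a closed condition, and \eqref{eq:bd} says that the unit $\det X_j/(v^{k_j}(v+p))$ of $R\ls v$ and its inverse have no polar part. So $\iota$ is representable and proper, and it suffices to show that it is a monomorphism.

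Let $X,X'\in\Lbd(R)$ and $g\in\LG(R)$ satisfy $gX'=X\,\Fr g$. We must show that $g\in\Lp(R)$. Let $N$ be the polar part of $g$. Since $g-N$ is integral, so is $NX'-X\,\Fr N$. If $N\equiv0\bmod p^i$ for some $i\geq0$, then Lemma \ref{lem:linear}(2), applied to the ideal $(p^i)$ of $R/p^{i+1}$, gives $N\equiv0\bmod p^{i+1}$. Hence $N=0$ and $g$ is integral. By symmetry $g^{-1}$ is integral too.
\end{proof}

\subsection{The local model theorem}
We first recall the model. Let
\[
\Ymod=\big\{(X,g)\in\Grbd\times(B\backslash\GL_2)^{\cJ}\ :\ (g_jX_jg_{j-1}^{-1})_j\in\Ltau\big\}.
\]
The condition does not depend on representatives, because $\Ltau$ is stable under left translation by $\Lone$ and under shifted conjugation by $B^{\cJ}$. Equivalently, $\Ymod$ is the pullback to $\Grbd$ of the map $[(\Lone\backslash\Ltau)/B^{\cJ}]\to[\Grbd/\GL_2^{\cJ}]$ of quotients by shifted conjugation, which is how \cite{LMM} introduces it.

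\begin{defn}
The local model $\Zmod$ is the scheme theoretic image of the projection $\Ymod\to\Grbd$. We write $\Ymod(\tz)$ and $\Zmod(\tz)$ for the parts lying over $\tld U(\tz)$.
\end{defn}

To make this explicit, identify $B\backslash\GL_2$ with $\mathbb P^1$ through the bottom row $l_j=(x_j,y_j)$ of $g_j$. The first column of $g_j^{-1}$ is a unit multiple of $l_j^\perp=(y_j,-x_j)^t$. By \eqref{eq:shape}, $\Ymod(\tz)$ is cut out of $\tld U(\tz)\times(\mathbb P^1)^{\cJ}$ by
\begin{equation}\label{eq:model}
X_jl_{j-1}^\perp\equiv0\bmod v^{k_j},\qquad
\begin{cases}
l_jX_jl_{j-1}^\perp\equiv0\bmod v^{k_j+1}&\text{if }s_j=1,\\
l_jX_j\equiv0\bmod v&\text{if }s_j=w_0.
\end{cases}
\end{equation}
Write $\tld U(\tz)=\Spf S$, let $P$ be the projective $S$-scheme defined by \eqref{eq:model}, and let $\fb$ be the kernel of $S\to\Gamma(P,\cO_P)$. By the theorem on formal functions \cite[4.1.7]{EGA}, the kernels of the maps $\Gamma(P,\cO_P)\to\Gamma(P,\cO_P/p^n)$ define the $p$-adic topology on the finite $S$-module $\Gamma(P,\cO_P)$. By Artin--Rees they induce the $p$-adic topology on $S/\fb$. Thus $\Zmod(\tz)=\Spf(S/\fb)$, and $\Zmod$ is a $p$-adic formal scheme.

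We turn to $\cZ^\tau$. By Lemma \ref{lem:dict}, $\varepsilon_\tau$ is the composite
\[
Y^{\eta,\tau}=[\Ltau/_\varphi\,\cI]\longrightarrow\cB\xrightarrow{\ \iota\ }\Et .
\]
By Proposition \ref{prop:closed}, $\cZ^\tau$ is therefore the scheme theoretic image of $Y^{\eta,\tau}\to\cB$. Let $\tld\cZ^\tau=\cZ^\tau\times_{\cB}\tld\cB$, a $\GL_2^{\cJ}$-torsor over $\cZ^\tau$. Let $\tld\cZ^\tau(\tz)$ be its intersection with the open $[\Omega(\tz)/_\varphi\,\Lone]$, which we identify with $\tld U(\tz)$ by Proposition \ref{prop:slice}.

\begin{thm}\label{thm:main}
Let $(s,\mu)$ be a good presentation of $\tau$. For every $\tz\in\tld W^{\cJ}$ we have
\[
\tld\cZ^\tau(\tz)=\Zmod(\tz)
\]
as closed formal subschemes of $\tld U(\tz)$.
\end{thm}

\begin{proof}
The base change of $[\Ltau/_\varphi\,\cI]\to[\Lbd/_\varphi\,\Lp]$ along $\tld U(\tz)\to\cB$ is
\[
Y^{\eta,\tau}\times_{\cB}\tld U(\tz)=\big\{(X,g)\in\tld U(\tz)\times(\cI\backslash\Lp)\ :\ g*X\in\Ltau\big\}.
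\]
Now $\cI\backslash\Lp=(B\backslash\GL_2)^{\cJ}$, so locally $g$ has a constant representative. For such a representative $g*X=(g_jX_jg_{j-1}^{-1})_j$. Hence
\begin{equation}\label{eq:same}
Y^{\eta,\tau}\times_{\cB}\tld U(\tz)=\Ymod(\tz)\qquad\text{over }\tld U(\tz).
\end{equation}

By Proposition \ref{prop:slice}, each $\cB/p^n$ is an algebraic stack, and the maps $\tld U(\tz)\to\tld\cB\to\cB$ are smooth and jointly surjective. So \eqref{eq:same} shows that $Y^{\eta,\tau}/p^n\to\cB/p^n$ is representable and proper. The scheme theoretic image of a quasi-compact morphism of algebraic stacks commutes with flat base change \cite[Section 0CMH]{Stacks}. Therefore the image of $Y^{\eta,\tau}/p^n$ in $\cB$ pulls back to the image of $\Ymod(\tz)/p^n$ in $\tld U(\tz)$. Taking the colimit over $n$ proves the theorem.
\end{proof}

The $\Omega(\tz)$ cover $\Lbd$, so the opens in Theorem \ref{thm:main} cover $\tld\cZ^\tau$ and $\Zmod$. Together with Lemma \ref{lem:pres}(2), this proves Theorem \ref{thm:intro}.

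\subsection{Applications}
The formal schemes $\tld\cB$ and $\Grbd$ are glued from the same charts, possibly by different transition maps. Modulo a power of $p$ the transition maps agree. So the global congruence of \cite[\S3.3]{LMM}, which was a step in the original proof, is now a consequence of the theorem.

\begin{cor}\label{cor:glue}
Let $c=p-1-\max_jk_j$, so that $c\geq1$. The identifications of Theorem \ref{thm:main} glue to a $\GL_2^{\cJ}$-equivariant isomorphism $\tld\cZ^\tau/p^c\cong\Zmod/p^c$.
\end{cor}

\begin{proof}
If $p^cR=0$, then $v^c/(v+p)\in R[v]$, so $v^{p-1}X^{-1}$ is integral for $X\in\Lbd(R)$. For $g\in\Lone(R)$ we have $\Fr g\equiv1\bmod v^p$, and hence $g*X\in\Lone(R)X$. The identity of $\Lbd$ therefore induces an equivariant map $\tld\cB/p^c\to\Grbd/p^c$. The preimage of the chart $\tld U(\tz)$ is $[\Omega(\tz)/_\varphi\,\Lone]=\tld U(\tz)$, and there the map is the identity. So the map is an isomorphism, and Theorem \ref{thm:main} finishes the proof.
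\end{proof}

In \cite{LMM} the open $\tld\cZ^\tau(\tz)$ is defined by transporting $\tld U(\tz)$ through this identification of special fibers. It thus agrees with ours.

Finally, let $R^{\eta,\tau}_{\rhobar}$ be the framed potentially Barsotti--Tate deformation ring of type $\tau$, normalized as in \cite[\S2]{LMM}.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:intro}, let $\rhobar\in\cZ^\tau(\F)$. There is a point $x\in\Zmod(\F)$ such that $R^{\eta,\tau}_{\rhobar}$ and the completed local ring of $\Zmod$ at $x$ become isomorphic after adjoining formal variables.
\end{cor}

\begin{proof}
A $\GL_2^{\cJ}$-torsor over a field is trivial, so $\rhobar$ lifts to an $\F$-point $x$ of some $\tld\cZ^\tau(\tz)=\Zmod(\tz)$. This chart is smooth over $\cZ^\tau$, so its completed local ring at $x$ is a versal ring at $\rhobar$. So is $R^{\eta,\tau}_{\rhobar}$, by \cite[Corollary 5.2.19]{CEGS}. Both are then power series rings over a minimal versal ring.
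\end{proof}

\end{document}
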